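\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\cav}{\mathscr C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fj}{\mathfrak j}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal D_0^{1,2}}
\newcommand{\bI}{\mathbb I}
\newcommand{\bM}{\mathbb M}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\sd}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\begin{document}
\title{Stopping Time of a Pendulum and Relaxation of a Top\\ with an Interior Cavity Filled with a Viscous Liquid}
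\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how long a pendulum filled with a Navier--Stokes liquid takes to stop when it is launched with a large angular velocity $\Omega_0$. For a cavity of any shape and every Leray--Hopf solution, this time is asymptotic to a quantity $\Theta(\Omega_0)$ computed from one linear stationary problem. It always lies between multiples of $\Omega_0^{5/2}$ and $\Omega_0^{7/2}$, and both exponents occur. For balls and almost all ellipsoids we find the leading term explicitly, by justifying the Ekman layer across its critical latitudes. The stop is abrupt: in these cavities, away from a resonance, the spin follows the law $\Omega_0(1-t/\Theta)^{2/7}$. The same averaging principle gives the relaxation law of a fast heavy top with arbitrary cavity and center of mass.
\end{abstract}

\section*{Introduction}
A rigid body carrying a cavity full of viscous liquid loses energy through the relative motion of the liquid, and is expected to end in a steady state. This expectation goes back to Zhukovskii. It has been proved for the free body \cite{DGMZ,MPS}, for the pendulum \cite{GM16}, and, under restrictions on the distribution of mass, for the heavy top \cite{GMM,GM21,CDM}.

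Galdi and Mazzone \cite{GM17} showed that a weak solution for the pendulum, with energy below that of the upper equilibrium, decays exponentially after some time $t_0$. They wished to explain a feature of experiments and computations: a transient, whose length depends on the data and on the physical parameters, is followed by an abrupt arrival at the final state. Their argument gives no estimate of $t_0$, and the other works just quoted do not determine it either. Two questions thus remain. \emph{How long does the transient last, and why does it end abruptly?} To our knowledge, the available information is numerical \cite[Section 9.1]{GMZ}, or rests on linearization or on reduced models derived formally for large or small viscosity \cite{Kr,Ch,CAL}.

We answer both questions for the full three-dimensional equations, in the regime of large initial angular momentum $C\Omega_0$, where $C$ is the moment of inertia. The pendulum stops at a time asymptotic to
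\[
\Theta(\Omega_0)=C\int_0^{\Omega_0}\frac{s\,ds}{D(s)} ,
\]
where $D(s)$ is the power dissipated in a linear oscillatory flow in the rotating cavity. This holds for every weak solution, regular or not, and the initial energy of the liquid may be as large as $e^{o(\Omega_0)}$. We prove that $\Omega_0^{5/2}\lesssim\Theta\lesssim\Omega_0^{7/2}$ for every cavity. For balls and almost all ellipsoids,
\[
\Theta\sim K\,\nu^{-1/2}\,\Omega_0^{7/2}\qquad\text{or}\qquad \Theta\sim K'\,\nu^{1/2}\,\Omega_0^{5/2},
\]
with explicit constants, where $\nu$ is the viscosity. The second law holds when the rotation resonates with an inertial wave of the coupled system. In that case a \emph{more} viscous liquid stops the pendulum \emph{later}.

Abruptness turns out to be a property of the transient itself. In any cavity the spin stays above $\Omega_0(1-t/\Theta)^{1/2}$, up to an error $o(\Omega_0)$. Yet after time $\Theta$ the system spends only a time $o(\Theta)$ away from equilibrium. Throughout, $\nu$ is arbitrary but fixed; the limit $\nu\to0$ with fixed data is not covered.

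Section 1 contains an abstract averaging principle. The work done on the liquid is a linear functional of its velocity, so it can be computed by testing the equations with the solution of an adjoint problem. For this reason weak solutions suffice. That a fast rotor sheds energy slowly, and that oscillating correctors detect the rate, is known for finite chains of oscillators \cite{HM,CEW}. Section 2 studies the linear problem. We prove a bound valid in all cavities, using Hopf's cut-off, and an exact expansion in ellipsoids. The latter justifies, for this problem, the classical boundary-layer calculation \cite{Gr,Ch}, whose usual expansion is singular at the critical latitudes. Resonances of librating ellipsoids are well known at the formal level; see \cite{VCN}. Section 3 treats the pendulum (Theorems \ref{th:pend} and \ref{th:ell}) and Section 4 the top (Theorem \ref{th:top}).

We close with the notation. The liquid has density $1$ and fills a bounded domain $\cav\subset\mathbb R^3$ of class $C^2$. We write $L^2_\sigma$ for the solenoidal fields in $L^2(\cav)$ tangent to $\partial\cav$, and set $\cV=L^2_\sigma\cap W_0^{1,2}$,
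\[
(u,w)=\int_\cav u\cdot\bar w,\qquad m(u)=\int_\cav x\times u .
\]
Spaces are complexified when needed, and forms are antilinear in the second argument. Unless otherwise stated, the constants $c$, and those implied by $\lesssim$ and $O(\cdot)$, may depend on the body, the cavity and $\nu$, but not on the solution or on time. An inequality $\dot y\le g$ holds \emph{in the energy sense} if $y(t)\le y(s)+\int_s^tg$ for almost all $s$, including $s=0$, and all $t\ge s$. Gronwall's lemma applies to such inequalities.

\section{A General Averaging Principle}
Let $V\subset H$ be real Hilbert spaces with continuous embedding. Denote by $\langle\cdot,\cdot\rangle$ and $|\cdot|$ the scalar product and norm of $H$, and by $\|\cdot\|$ the norm of $V$. Let $\fa$ be a bounded, symmetric, non-negative form on $V$, and $\fj$ a bounded skew-symmetric form on $H$. Fix $C>0$, $f_0\in H$, and $f$ in the complexification of $H$. For $\sigma>0$ put
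\[
L_\sigma(X,Y)=i\sigma\langle X,Y\rangle+\sigma\fj(X,Y)+\fa(X,Y).
\]
We assume that
\begin{equation}\tag{H1}
\|X\|^2\lesssim(1+\sigma^{-2})\,\fa(X,X)+\sigma^{-2}\|L_\sigma(X,\cdot)\|_{V'}^2 ,
\end{equation}
and that the same holds with $L_\sigma(\cdot,X)$. Since $\fa(X,X)=\re L_\sigma(X,X)$, the form $L_\sigma$ defines an isomorphism of $V$ onto $V'$, whose inverse is bounded uniformly for $\sigma\ge1$. Define $U_\sigma$ and $W_\sigma$ by
\[
L_\sigma(U_\sigma,Y)=\langle f,Y\rangle,\qquad L_\sigma(X,W_\sigma)=\langle X,f\rangle\qquad\text{for all }X,Y\in V .
\]
Then $\Gamma(\sigma):=\langle U_\sigma,f\rangle=\langle f,W_\sigma\rangle$, and we set
\begin{equation}\label{D}
D(\sigma):=\tfrac12\re\Gamma(\sigma)=\tfrac12\fa(U_\sigma,U_\sigma)=\tfrac12\fa(W_\sigma,W_\sigma).
\end{equation}
Our further assumptions are
\begin{gather}
\sigma^{-3/2}\lesssim D(\sigma)\lesssim\sigma^{-1/2}\quad\text{for large }\sigma,\tag{H2}\\
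\text{there is $Y_0\in V$ with }\ \fa(X,Y_0)=0,\ \ \fj(X,Y_0)=\langle X,f_0\rangle\ \text{ for all }X\in V.\tag{H3}
\end{gather}

\begin{lemma}\label{lem:D}
The function $D$ is positive and satisfies $-2D\le\sigma D'\le0$. The function $\Theta(\sigma):=C\int_0^\sigma s\,D(s)^{-1}ds$ satisfies
\begin{equation}\label{Theta}
\frac{C\sigma^2}{4D(\sigma)}\le\Theta(\sigma)\le\frac{C\sigma^2}{2D(\sigma)},\qquad
\lambda^4\Theta(\sigma)\le\Theta(\lambda\sigma)\le\lambda^2\Theta(\sigma)\quad(0\le\lambda\le1).
\end{equation}
Moreover, $\|W_\sigma\|+\|\partial_\sigma W_\sigma\|+\sigma^{-1}\lesssim D^{1/2}\lesssim\sigma^{-1/4}$ for $\sigma\ge1$.
\end{lemma}
\begin{proof}
We have $\Gamma(\sigma')=L_\sigma(U_\sigma,W_{\sigma'})$ and $\Gamma(\sigma)=L_{\sigma'}(U_\sigma,W_{\sigma'})$. Hence
\[
\sigma'\Gamma(\sigma')-\sigma\Gamma(\sigma)=(\sigma'-\sigma)\,\fa(U_\sigma,W_{\sigma'}).
\]
By \eqref{D} and the Schwarz inequality, $|(\sigma D)'|\le D$. This is the first inequality, and positivity follows from (H2). Thus $D$ is non-increasing and $\sigma^2D$ is non-decreasing, which gives the first part of \eqref{Theta}. That part says $2\le\sigma\Theta'/\Theta\le4$, and so implies the second. Finally, $\|W_\sigma\|^2\lesssim D+\sigma^{-2}\lesssim D$ by (H1) and (H2). Differentiating the equation for $W_\sigma$ gives $\|\partial_\sigma W_\sigma\|\lesssim|W_\sigma|$.
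\end{proof}

We now consider a dissipative variable $X$ driven by a fast phase $z$. The work of the driving force is drawn from a reservoir of energy $\frac12C\sigma^2$.

\begin{definition}
Let $I$ be a compact interval and $X\in C_w(I;H)\cap L^2(I;V)$, with $|X|\lesssim1$. Let $\sigma\ge1$, $z\in\mathbb C$ and $\zeta\in\mathbb R$ be Lipschitz functions on $I$, with $|z|,|\zeta|\le1$. Put $F=\re(zf)+\zeta f_0$ and $P=\langle X,F\rangle$. We call $(X,\sigma,z,\zeta)$ \emph{admissible} if the following hold:
\begin{gather}
\tfrac{d}{dt}\langle X,Y\rangle+\sigma\fj(X,Y)+\fa(X,Y)=\langle F,Y\rangle+N(Y)\ \ (Y\in V),\qquad\|N\|_{V'}\lesssim\|X\|^2+\sigma^{-2},\tag{T1}\\
C\sigma\dot\sigma=-P,\qquad|\dot z-i\sigma z|+|\dot\zeta|\lesssim|X|+\sigma^{-1},\tag{T2}\\
\int_s^t\|X\|^2\lesssim1+\Big|\int_s^tP\Big|+\int_s^t\sigma^{-2}\qquad(s<t\text{ in }I).\tag{T3}
\end{gather}
\end{definition}

\begin{theorem}\label{th:av}
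Assume {\rm(H1)--(H3)}, and let $\sigma_*$ be sufficiently large. If $(X,\sigma,z,\zeta)$ is admissible on $[s,t]$ and $\sigma\ge\sigma_*$ there, then
\[
\Big|\frac C2\big(\sigma^2(t)-\sigma^2(s)\big)+\int_s^t|z|^2D(\sigma)\Big|\lesssim1+\sigma_*^{-1/4}\int_s^tD(\sigma).
\]
\end{theorem}
\begin{proof}
Put $q=\|X\|^2+\sigma^{-2}$, and write $\equiv$ for equality up to $O(D^{1/2}q)$. By (T1), $\dot X\in L^1(I;V')$, so test functions that are Lipschitz in time are allowed. Using (T2), (H3), Lemma \ref{lem:D} and $|\dot\sigma|\lesssim|X|/\sigma$, we find
\begin{align*}
\tfrac d{dt}\langle X,zW_\sigma\rangle&\equiv-\bar zL_\sigma(X,W_\sigma)+\bar z\langle F,W_\sigma\rangle=-\langle X,zf\rangle+\bar z\langle F,W_\sigma\rangle,\\
\tfrac d{dt}\langle X,\zeta\sigma^{-1}Y_0\rangle&\equiv-\langle X,\zeta f_0\rangle+\zeta\sigma^{-1}\langle F,Y_0\rangle .
\end{align*}
Insert $F=\frac12zf+\frac12\bar z\bar f+\zeta f_0$ and note that $\langle f_0,Y_0\rangle=\fj(Y_0,Y_0)=0$. Adding the real parts gives
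\[
\tfrac d{dt}\re\langle X,zW_\sigma+\zeta\sigma^{-1}Y_0\rangle\equiv-P+|z|^2D+\re\big(\alpha_1\bar z\zeta+\alpha_2\bar z^2\big),
\]
where $\alpha_1=\langle f_0,W_\sigma\rangle+\sigma^{-1}\langle\bar f,Y_0\rangle$ and $\alpha_2=\frac12\langle\bar f,W_\sigma\rangle$. Since $|\alpha_j|+|\partial_\sigma\alpha_j|\lesssim D^{1/2}$, (T2) yields
\[
\alpha_j\bar z^j\zeta^{2-j}\equiv\frac d{dt}\Big(\frac{i\alpha_j}{j\sigma}\,\bar z^j\zeta^{2-j}\Big),\qquad j=1,2.
\]
Thus $P\equiv|z|^2D+\dot R$ with $|R|\lesssim1$, and therefore
\begin{equation}\label{PD}
\Big|\int_s^t\big(P-|z|^2D\big)\Big|\lesssim1+\sigma_*^{-1/4}\int_s^tq .
\end{equation}
By (T3), \eqref{PD} and $\sigma^{-2}\lesssim D$, we have $\int q\lesssim1+\int D+\sigma_*^{-1/4}\int q$. For large $\sigma_*$ the last term is absorbed. The claim now follows from \eqref{PD} and $P=-C\sigma\dot\sigma$.
\end{proof}

In the applications, $C\Omega(t)$ is the modulus of the total angular momentum. It has the following property.
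\begin{itemize}
\item[(T4)] The function $\Omega$ is defined on $[0,\infty)$, with $|\dot\Omega|\lesssim1$. There are numbers $\kappa$ and $t_1\ge0$, depending on the solution, such that $\Omega\ge|\kappa|$, and $\Omega^2(t)\le\Omega^2(s)+c$ for $t\ge s\ge t_1$. On each compact subinterval of $[t_1,\infty)$ where $\Omega\ge c$, there is an admissible $(X,\sigma,z,\zeta)$ with
\[
\sigma^2=\Omega^2+O(1),\qquad|z|^2=1-\kappa^2/\sigma^2+O(\sigma^{-1}).
\]
\end{itemize}
Put $\Omega_0=\Omega(0)$, and let $\bar\Omega$ solve the averaged equation
\begin{equation}\label{ODE}
C\bar\Omega\,\frac{d\bar\Omega}{dt}=-\Big(1-\frac{\kappa^2}{\bar\Omega^2}\Big)D(\bar\Omega),\qquad\bar\Omega(0)=\Omega_0 .
\end{equation}
If $\kappa=0$, we continue $\bar\Omega$ by zero, so that $\Theta(\bar\Omega(t))=(\Theta(\Omega_0)-t)_+$.

\begin{theorem}\label{th:ode}
Assume {\rm(H1)--(H3)} and {\rm(T4)}.
\begin{itemize}
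\item[\rm(a)] Let $\kappa=0$. There is a constant $\Omega_*$ such that, for each $s\ge t_1$, we have $\Omega(t)\le\Omega_*$ for some $t\in[s,\,s+c\,\Theta(1+\Omega(s))]$.
\item[\rm(b)] Along any sequence with $\Omega_0\to\infty$ and $t_1=o(\Omega_0)$, we have $\sup_{t\ge0}|\Omega(t)-\bar\Omega(t)|=o(\Omega_0)$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) If $\Omega_*$ is large and $\Omega\ge\Omega_*$ on $[s,t]$, Theorem \ref{th:av} gives $\int_s^tD(\sigma)\lesssim1+\Omega^2(s)$. On this interval $D(\sigma)\ge D(\Omega(s)+c)$, and the claim follows from \eqref{Theta}.

(b) Measure time in units of $C\Omega_0^2/(2D(\Omega_0))\gtrsim\Omega_0^{5/2}$. Put $y=\Omega^2/\Omega_0^2$, $\bar y=\bar\Omega^2/\Omega_0^2$ and $k=\kappa/\Omega_0$. While $\bar y>0$,
\[
\bar y'=-g(\bar y),\qquad g(y)=\Big(1-\frac{k^2}y\Big)\frac{D(\Omega_0\sqrt y)}{D(\Omega_0)} .
\]
Fix $\eta\in(0,1)$. By Lemma \ref{lem:D}, $g$ is bounded and Lipschitz on $[\eta,2]$, uniformly along the sequence, and $g(y)\ge y-k^2$ for $k^2\le y\le1$. Hence the first time $s_\eta$ at which $\bar y\le k^2+2\eta$ is at most $\log(1/\eta)$.

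The initial stage $[0,t_1]$ has rescaled length $o(1)$, and $y=1+o(1)$ on it. Afterwards $y\le1+o(1)$. Theorem \ref{th:av} therefore gives
\[
y(s)=1-\int_0^sg(y)+o(1)
\]
uniformly for $s\le s_\eta$, as long as $y\ge\eta$. By Gronwall's lemma and continuity, $y-\bar y=o(1)$ on $[0,s_\eta]$. For $s\ge s_\eta$, both $y$ and $\bar y$ lie in $[k^2,k^2+2\eta+o(1)]$, by (T4). Since $\eta$ is arbitrary, (b) follows.
\end{proof}

\section{Oscillatory Flow in a Rotating Cavity}
The function $D$ will be expressed through the following problem. Put $\cK u=iu+2e_3\times u$; this operator is pointwise skew-Hermitian. For $\eps>0$ and $b\in\mathbb C^3$, the Lax--Milgram lemma gives a unique $u_b\in\cV$ such that
\begin{equation}\label{cell}
(\cK u_b,\psi)+\eps(\nabla u_b,\nabla\psi)=(b\times x,\psi)\qquad\text{for all }\psi\in\cV .
\end{equation}
Define the $3\times3$ matrix $G(\eps)$ by $G(\eps)b=m(u_b)$. It does not depend on the choice of origin, and
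\[
\bar b\cdot Gb=(u_b,b\times x),\qquad\re(\bar b\cdot Gb)=\eps\|\nabla u_b\|_2^2 .
\]

\begin{lemma}\label{lem:univ}
For every cavity and all small $\eps$, we have $|b|^2+|G(\eps)b|^2\lesssim\eps^{-1/2}\re(\bar b\cdot G(\eps)b)$.
\end{lemma}
\begin{proof}
Let $u=u_b$ and $\delta=\sqrt\eps$, and let $S_\delta$ be the set of points of $\cav$ within distance $\delta$ of $\partial\cav$. Then $|S_\delta|\lesssim\delta$ and $\|u\|_{L^2(S_\delta)}\lesssim\delta\|\nabla u\|_2$. Take $\chi\in C_0^\infty(\cav;[0,1])$ equal to $1$ outside $S_\delta$, with $|\nabla^j\chi|\lesssim\delta^{-j}$. For a fixed real polynomial field $\Psi$, test \eqref{cell} with $\psi=\curl(\chi\Psi)$. The field $\psi-\curl\Psi$ vanishes outside $S_\delta$ and is $O(\delta^{-1})$, and its gradient is $O(\delta^{-2})$. Hence
\[
(\cK u,\curl\Psi)=2\int_\cav\chi\,b\cdot\Psi+O\big(\delta^{1/2}\|\nabla u\|_2\big).
\]
The choices $\Psi=e_j$ give $|b|\lesssim\delta^{1/2}\|\nabla u\|_2$. Next choose $\Psi$ so that $\curl\Psi$ is, in turn,
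\[
\phi_1=x_2e_3,\qquad\phi_2=-x_1e_3,\qquad\phi_3=\tfrac12e_3\times x .
\]
Both $e_3\times\phi_j$ and $\phi_j-\frac12e_j\times x$ are gradients, so $(\cK u,\phi_j)=\frac i2m_j(u)$. Thus also $|m(u)|\lesssim\delta^{1/2}\|\nabla u\|_2$.
\end{proof}

For the rest of this section $\cav$ is an ellipsoid, of any orientation, with boundary $\Sigma$ and inner normal $n$. Let $\cP_l$ be the space of solenoidal polynomial fields of degree at most $l$ that are tangent to $\Sigma$, and let $\cP=\bigcup_l\cP_l$. Consider the condition
\begin{equation}\tag{S}
\text{if $w\in\cP$ and $\cK w$ is a gradient, then $w=0$.}
\end{equation}
It says that the rotation frequency is not an inertial frequency of the cavity. Part (a) of the next lemma is classical; see \cite{BR,CV}.

\begin{lemma}\label{lem:poly}
\begin{itemize}
\item[\rm(a)] Every polynomial field of degree at most $l$ is the sum of an element of $\cP_l$ and a gradient. Consequently, under {\rm(S)}, for each polynomial field $h$ there is a unique $w\in\cP$ such that $\cK w-h$ is a gradient.
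\item[\rm(b)] Condition {\rm(S)} holds for almost every ellipsoid.
\item[\rm(c)] In a ball, {\rm(S)} holds within the class of fields invariant under rotations about the diameter parallel to $e_3$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Subtract from the field its $L^2$ projection onto the gradients of polynomials of degree at most $l+1$, and call the result $w$. Let $\cav=\{q>0\}$ with $q$ quadratic. Orthogonality to $\nabla(q\dive w)$ gives $\dive w=0$. Orthogonality to $\nabla(w\cdot\nabla q)$ then gives $w\cdot n=0$. So $\cK$, followed by the Helmholtz projection, maps $\cP_l$ into itself. Under (S) this map is injective, hence onto.

(b) Write the ellipsoid, up to translation, as the image of the unit ball under a positive symmetric matrix $S$. Then $w(x)=S\tilde w(S^{-1}x)$ identifies $\cP_l$ with the corresponding space for the ball. The determinant of the form $(\cK w,w')$ on $\cP_l$ is a polynomial in $S$. It suffices to show that, for each $l$, it does not vanish identically.

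Suppose it does, and take $S=\operatorname{diag}(1,1,\lambda)$. There is then $\tilde w$ of unit norm with
\[
\|\tilde w_1\|_2^2+\|\tilde w_2\|_2^2+\lambda^2\|\tilde w_3\|_2^2\le2|(e_3\times\tilde w,\tilde w)| .
\]
As $\lambda\to\infty$, a subsequence converges to a field with $\tilde w_3=0$ and $1\le2|(e_3\times\tilde w,\tilde w)|$. On each disc $x_3=\text{const}$ this field is solenoidal and tangent to the boundary, and $e_3\times\tilde w$ is a planar gradient. So $(e_3\times\tilde w,\tilde w)=0$, a contradiction.

(c) Take the unit ball, and let $\cK w=\nabla p$ with $w$ axisymmetric. Then $p$ is an axisymmetric polynomial. With $\varrho^2=x_1^2+x_2^2$ we find $w_\varrho=\frac i3\partial_\varrho p$ and $w_3=-i\partial_3p$. Therefore
\[
(\partial_1^2+\partial_2^2-3\partial_3^2)p=0,\qquad\varrho\,\partial_\varrho p-3x_3\partial_3p=0\ \text{ on }\Sigma .
\]
If $w\neq0$, then $p$ has degree $l\ge1$. Its leading part is a multiple of the zonal harmonic $p_l=R^l\mathrm P_l(\xi/R)$, where $\xi=ix_3/\sqrt3$, $R^2=\varrho^2+\xi^2$, and $\mathrm P_l$ is the Legendre polynomial. The boundary condition forces $l\,p_l-4\xi\partial_\xi p_l=0$ on the complex cone $\varrho^2=-x_3^2$, where $\xi/R=\pm\frac12$. Since $\partial_\xi p_l=l\,p_{l-1}$, we obtain $\mathrm P_l(\frac12)=2\mathrm P_{l-1}(\frac12)$. However,
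\[
\sum_l\mathrm P_l(\tfrac12)t^l=\sum_j\binom{-1/2}{j}(t^2-t)^j .
\]
The $2$-adic valuation of $\binom{-1/2}j$ is strictly decreasing in $j$. So $\mathrm P_l(\frac12)$ has the same valuation as $\binom{-1/2}l$, and the identity is impossible.
\end{proof}

Under (S), let $u_b^0\in\cP_1$ be such that $\cK u^0_b-b\times x$ is a gradient, and define $\bM b=i\,m(u_b^0)$. The matrix $\bM$ is Hermitian, because $(b\times x,u_b^0)=(\cK u_b^0,u_b^0)$ is imaginary. If $\cav=\{x\cdot\mathsf Ex<1\}$, taking the curl of the equation shows that $u_b^0$ is the Poincar\'e flow
\begin{equation}\label{poinc}
u_b^0=-i\,\xi\times\mathsf Ex,\qquad(\operatorname{tr}\mathsf E-\mathsf E)\xi+2i\,\xi\times\mathsf Ee_3=2b,\qquad\bM b=\tfrac25|\cav|\,\xi .
\end{equation}
On tangent vectors to $\Sigma$, the tangential part of $\cK$ is $\cK_\tau=i+2n_3\,n\times{}$. This is a normal operator with eigenvalues $i(1\pm2n_3)$. Let $k$ be its principal square root, and put
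\[
\Lambda(b)=\int_\Sigma ku_b^0\cdot\overline{u_b^0}.
\]
The operator $k$ degenerates on the \emph{critical latitudes} $|n_3|=\frac12$.

\begin{proposition}\label{prop:ek}
If the ellipsoid satisfies {\rm(S)}, then as $\eps\to0$
\[
\bar b\cdot G(\eps)b=-i\,\bar b\cdot\bM b+\sqrt\eps\,\Lambda(b)+o(\sqrt\eps),\qquad\text{and }\re\Lambda(b)>0\text{ for }b\ne0 .
\]
The same holds in a ball centered at $x_0$, for $b=e_3$, with $u_b^0=-ie_3\times(x-x_0)$ and $\bM_{33}=i\,m_3(u_b^0)$.
\end{proposition}
\begin{proof}
Write $u=u_b$, $u^0=u^0_b$ and $\delta=\sqrt\eps$, and fix $\eta>0$. Constants in this proof may depend on $\eta$, except in terms written $O(\eta)$.

\emph{Step 1: the profile.} We claim that there are a polynomial field $\Psi$ and a smooth tangent field $\Phi(y,s)$ on $\Sigma\times[0,\infty)$, compactly supported in $s$, such that
\begin{equation}\label{prof}
\begin{gathered}
\partial_s\Phi(\cdot,0)=u^0,\qquad\Phi(\cdot,0)=-n\times\Psi,\\
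\|\partial_s^2\Phi-\cK_\tau\Phi\|_{L^2(\Sigma\times\mathbb R_+)}\le\eta,\qquad\sup_\Sigma|\cK_\tau\Phi(\cdot,0)+ku^0|\le\eta .
\end{gathered}
\end{equation}
For $\lambda>0$, the operator $k_\lambda=(\lambda+\cK_\tau)^{1/2}$ is smooth on $\Sigma$. Its eigenvalues $\mu$ satisfy $|\mu|^2\ge\lambda$ and $\re\mu\ge|\mu|/\sqrt2$. Put $\Phi_\lambda=-k_\lambda^{-1}e^{-sk_\lambda}u^0$. Then $\partial_s\Phi_\lambda(\cdot,0)=u^0$, and $\partial_s^2\Phi_\lambda-\cK_\tau\Phi_\lambda=\lambda\Phi_\lambda$ has $L^2$ norm $O(\lambda^{1/4})$. Moreover,
\[
\cK_\tau\Phi_\lambda(\cdot,0)=-(k_\lambda-\lambda k_\lambda^{-1})u^0\to-ku^0\quad\text{uniformly as }\lambda\to0 .
\]
Fix a small $\lambda$ and cut $\Phi_\lambda$ off at large $s$. By the Weierstrass theorem, choose a polynomial $\Psi$ uniformly close to $n\times\Phi_\lambda(\cdot,0)$ on $\Sigma$. Adding $\chi_0(s)(-n\times\Psi-\Phi_\lambda(\cdot,0))$, where $\chi_0$ is a cut-off equal to $1$ near $0$, gives \eqref{prof}.

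\emph{Step 2: the approximate solution.} Let $d$ be the distance to $\Sigma$, let $\pi$ be the nearest-point projection, and extend $n$ as $\nabla d$. Profiles are evaluated at $(\pi(x),d(x)/\delta)$. Define
\[
\mathcal B\Phi:=\delta\curl(n\times\Phi)=-\partial_s\Phi+\delta Z(x,d/\delta),\qquad Z(x,s)=\curl_x\big[n\times\Phi(\pi(x),s)\big].
\]
On $\Sigma$, the fields $n\times\Phi(\cdot,0)$ and $\Psi$ have the same tangential part. Hence $Z(\cdot,0)$ and $\curl\Psi$ have the same normal component there. By Lemma \ref{lem:poly}(a), there is $w\in\cP$ such that $\cK u^1$ is a gradient for $u^1=w-\curl\Psi$.

The trace of $u^0+\delta u^1+\mathcal B\Phi$ on $\Sigma$ is $\delta z_1$, where $z_1=u^1+Z(\cdot,0)$ is smooth, tangent and independent of $\delta$. For $\Phi_1=s\chi_0(s)z_1$, the trace of $\mathcal B\Phi_1$ is $-z_1$. Therefore
\[
\tilde u:=u^0+\delta u^1+\mathcal B\Phi+\delta\,\mathcal B\Phi_1=u^0+\delta u^1-\partial_s\Phi+\delta\tilde Z
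\]
belongs to $\cV$. Here $\tilde Z$ is supported in a layer $\{d\lesssim\delta\}$, and $|\tilde Z|+\delta|\nabla\tilde Z|\lesssim1$.

A bounded field supported in this layer has scalar product $O(\delta^{3/2})\|\nabla\psi\|_2$ with any $\psi\in\cV$. So the residual $\mathcal R(\psi)=(b\times x-\cK\tilde u,\psi)-\eps(\nabla\tilde u,\nabla\psi)$ equals
\[
(\cK\partial_s\Phi,\psi)+\delta(\partial_s^2\Phi,\partial_n\psi)+O(\delta^2)\|\nabla\psi\|_2 .
\]
The normal part of $\cK\partial_s\Phi$ is the gradient $\delta\nabla(n\cdot\cK\Phi)$, up to a term $O(\delta)$ in the layer. Its tangential part is $\delta\,\partial_n(\cK_\tau\Phi)$. Integrating by parts and using \eqref{prof}, we obtain
\begin{equation}\label{res}
|\mathcal R(\psi)|\le\delta\,|(\partial_s^2\Phi-\cK_\tau\Phi,\partial_n\psi)|+O(\delta^2)\|\nabla\psi\|_2\le(\eta+o(1))\,\delta^{3/2}\|\nabla\psi\|_2 .
\end{equation}

\emph{Step 3: conclusion.} We have $\eps\|\nabla(u-\tilde u)\|_2^2=\re\mathcal R(u-\tilde u)$ and $\|\nabla\tilde u\|_2\lesssim\delta^{-1/2}$. Using \eqref{res} once with $\eta=1$, we get $\|\nabla u\|_2\le c\,\delta^{-1/2}$, with $c$ independent of $\eta$. Let $u^*\in\cV$ solve the adjoint problem
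\begin{equation}\label{adj}
(\cK\psi,u^*)+\eps(\nabla\psi,\nabla u^*)=(\psi,b\times x)\qquad\text{for all }\psi\in\cV .
\end{equation}
Then $(b\times x,u^*)=(u,b\times x)$, and taking real parts gives $\|\nabla u^*\|_2=\|\nabla u\|_2$. Consequently, for small $\delta$,
\[
(u-\tilde u,b\times x)=\mathcal R(u^*)=\delta\,O(\eta).
\]
Next, $u^0$ and $\tilde u-u^0$ lie in $L^2_\sigma$, while $\cK u^0-b\times x$ and $\cK u^1$ are gradients. Hence
\begin{align*}
(\tilde u-u^0,b\times x)&=-(\cK(\tilde u-u^0),u^0)=(\cK\partial_s\Phi,u^0)+O(\delta^2)\\
&=-\delta\int_\Sigma\cK_\tau\Phi(\cdot,0)\cdot\overline{u^0}+O(\delta^2)=\delta\big(\Lambda(b)+O(\eta)\big)+O(\delta^2).
\end{align*}
Since $(u^0,b\times x)=-i\bar b\cdot\bM b$ and $\eta$ is arbitrary, the expansion follows. Lemma \ref{lem:univ} gives $\re\Lambda(b)\gtrsim|b|^2$.

In a ball with $b=e_3$, the fields $u^0$ and $\Phi_\lambda$ are axisymmetric, and we may average $\Psi$ over rotations. The Helmholtz projection and $\cK$ commute with these rotations, so Lemma \ref{lem:poly}(c) provides $w$. The rest is unchanged.
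\end{proof}

\section{Stopping Time of a Pendulum with a Liquid-Filled Cavity}
Let the body rotate without friction about a horizontal axis through the origin, directed along $e_3$. In a frame attached to the body, the equations are \cite{GM17}
\begin{equation}\label{pend}
\begin{gathered}
v_t+\dot\omega\,e_3\times x+v\cdot\nabla v+2\omega\,e_3\times v=\nu\Delta v-\nabla p,\qquad\dive v=0,\qquad v|_{\partial\cav}=0,\\
C\dot\varpi=-\beta^2\sin\varphi,\qquad\dot\varphi=\omega,\qquad\varpi:=\omega+m_3(v)/C .
\end{gathered}
\end{equation}
Here $v$ is the relative velocity of the liquid, and $\varphi$ is the angle from the lower equilibrium. The constant $\beta^2>0$ is the total weight times the distance of the center of mass from the axis. The moment of inertia $C$ of the whole system exceeds that of the liquid. By the Schwarz inequality,
\[
\langle v,v'\rangle=(v,v')-C^{-1}m_3(v)\overline{m_3(v')}
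\]
is therefore an equivalent scalar product on $H=L^2_\sigma$. The kinetic energy is $\mathcal E=\frac12\langle v,v\rangle+\frac12C\varpi^2$.

\begin{definition}
A \emph{weak solution} of \eqref{pend} consists of $v\in C_w([0,\infty);L^2_\sigma)\cap L^2(0,\infty;\cV)$ and $\varpi,\varphi\in C^1$. The first equation holds when tested with any $\psi\in\cV$, the second line holds pointwise, and
\begin{equation}\label{sei}
\tfrac d{dt}\big(\mathcal E-\beta^2\cos\varphi\big)\le-\nu\|\nabla v\|_2^2\quad\text{in the energy sense.}
\end{equation}
\end{definition}
Weak solutions exist for all data of finite energy \cite{GM16}. Put $\Omega=|\varpi|$ and $\Omega_0=\Omega(0)$. The quantity $\sd=\|v\|_2+|\omega|+|\sin\varphi|$ measures the distance from the two equilibria. We define the \emph{stopping time} at tolerance $r\in(0,1]$ by
\[
T(r)=\operatorname{meas}\{t\ge0:\ \sd(t)>r\}.
\]
We use the total time rather than the last exit time because a solution may rest arbitrarily long near the unstable equilibrium before it falls. Finally, set
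\begin{equation}\label{Dp}
D(\sigma)=\frac{\beta^4}{2\sigma}\,\frac{\re G_{33}(\nu/\sigma)}{|C-iG_{33}(\nu/\sigma)|^2},\qquad\Theta(\sigma)=C\int_0^\sigma\frac{s\,ds}{D(s)} .
\end{equation}

\begin{theorem}\label{th:pend}
Let the cavity be arbitrary.
\begin{itemize}
\item[\rm(a)] Every weak solution satisfies $T(r)\lesssim(1+\mathcal E(0))^{7/4}+\log(1/r)$.
\item[\rm(b)] Take any sequence of weak solutions with $\Omega_0\to\infty$ and $\log(2+\|v(0)\|_2)=o(\Omega_0)$. Define $\bar\Omega$ by $\Theta(\bar\Omega(t))=(\Theta(\Omega_0)-t)_+$. Then
\[
\sup_{t\ge0}|\Omega(t)-\bar\Omega(t)|=o(\Omega_0),\qquad T(r)=(1+o(1))\,\Theta(\Omega_0).
\]
The tolerance $r$ may vary along the sequence, provided $\log(1/r)=o(\Theta(\Omega_0))$.
\item[\rm(c)] For $\Omega_0\ge1$ we have $\Omega_0^{5/2}\lesssim\Theta(\Omega_0)\lesssim\Omega_0^{7/2}$. For $0\le t\le\Theta(\Omega_0)$,
\[
\Big(1-\frac t{\Theta(\Omega_0)}\Big)^{1/2}\le\frac{\bar\Omega(t)}{\Omega_0}\le\Big(1-\frac t{\Theta(\Omega_0)}\Big)^{1/4}.
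\]
\end{itemize}
\end{theorem}

To apply Section 1, take $X=v$, $V=\cV$, $\zeta=0$, $f_0=Y_0=0$, $z=e^{i\varphi}$, and
\[
\fa(v,\psi)=\nu(\nabla v,\nabla\psi),\qquad\fj(v,\psi)=2(e_3\times v,\psi),\qquad\langle f,\psi\rangle=-i\beta^2C^{-1}\overline{m_3(\psi)} .
\]
Hypotheses (H1) and (H3) are evident.

\subsubsection*{Proof of (H2)}
The equation for $U_\sigma$ says that $\sigma U_\sigma$ solves \eqref{cell} with $\eps=\nu/\sigma$ and $b=b_3e_3$, where $b_3=iC^{-1}(\sigma m_3(U_\sigma)-\beta^2)$. Hence $(C-iG_{33})b_3=-i\beta^2$, and \eqref{D} coincides with \eqref{Dp}. Lemma \ref{lem:univ} gives $\re G_{33}\gtrsim\sqrt\eps\,(1+|G_{33}|^2)$, whence $D\gtrsim\sqrt\eps/\sigma$. Also $|C-iG_{33}|\ge\re G_{33}\gtrsim\sqrt\eps$, whence $D\lesssim1/(\sigma\sqrt\eps)$.\qed

\subsubsection*{Proof of (T4)}
Eliminating $\dot\omega$ from \eqref{pend}, we find
\begin{equation}\label{weak}
\tfrac d{dt}\langle v,\psi\rangle+\omega\,\fj(v,\psi)+\fa(v,\psi)=\beta^2C^{-1}m_3(\psi)\sin\varphi-(v\cdot\nabla v,\psi)
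\end{equation}
for real $\psi$. With $P=\beta^2C^{-1}m_3(v)\sin\varphi$, we also have $\frac d{dt}(\frac12C\varpi^2-\beta^2\cos\varphi)=-P$. Subtracting this from \eqref{sei} gives
\begin{equation}\label{fl}
\tfrac12\tfrac d{dt}|v|^2+\nu\|\nabla v\|_2^2\le P\quad\text{in the energy sense.}
\end{equation}
Since $|P|\lesssim|v|$, it follows that $|v(t)|^2\lesssim e^{-ct}|v(0)|^2+1$. Thus $|v|\lesssim1$ for $t\ge t_1:=c\log(2+\|v(0)\|_2)$. By \eqref{sei} and the continuity of $\Omega$, we get $\Omega^2(t)\le\Omega^2(s)+c$ for $t\ge s\ge t_1$. Clearly $|\dot\Omega|\le\beta^2/C$. We take $\kappa=0$.

Consider an interval in $[t_1,\infty)$ on which $\Omega$ is large. We may suppose $\varpi>0$ there. Indeed, reversing $e_2$ and $e_3$ changes the signs of $\varpi$, $\omega$ and $\varphi$. It replaces $u_{e_3}$ by $-\overline{u^*}$, with $u^*$ as in \eqref{adj}, and so leaves $G_{33}$ unchanged.

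Put $\sigma^2=\varpi^2-2\beta^2C^{-1}\cos\varphi$. Then $C\sigma\dot\sigma=-P$ and $|\omega-\sigma|\lesssim|v|+\sigma^{-1}$, which gives (T2). Condition (T1) follows from \eqref{weak} and $|(v\cdot\nabla v,\psi)|\lesssim\|\nabla v\|_2^2\|\nabla\psi\|_2$. Condition (T3) follows from \eqref{fl}.\qed

\medskip
It remains to control the final stage, in which the energy is bounded.

\begin{lemma}\label{lem:final}
If $\mathcal E(t)\le K$ for all $t\ge t_2$, then $\operatorname{meas}\{t\ge t_2:\sd(t)>r\}\le c(K)(1+\log(1/r))$.
\end{lemma}
\begin{proof}
Constants here depend on $K$. Fix a real solenoidal $\psi\in C_0^\infty(\cav)$ with $m_3(\psi)=C/\beta^2$; a multiple of $\curl(\chi e_3)$ will do. By \eqref{weak}, $q=\langle v,\psi\rangle$ satisfies $\dot q=\sin\varphi+O(\|\nabla v\|_2)$. Hence
\begin{align*}
\tfrac d{dt}(q\sin\varphi)&=\sin^2\varphi+O(\sd\,\|\nabla v\|_2),\\
\tfrac d{dt}(\varpi\sin\varphi\cos\varphi)&=\varpi^2+O(\sin^2\varphi+\sd\,\|\nabla v\|_2).
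\end{align*}
We have $\sd^2\lesssim\|\nabla v\|_2^2+\varpi^2+\sin^2\varphi$ and $c\eta\,\sd\|\nabla v\|_2\le\frac\nu2\|\nabla v\|_2^2+c'\eta^2\sd^2$. So for a small fixed $\eta$, the bounded function
\[
\mathcal L=\mathcal E-\beta^2\cos\varphi-\eta\,q\sin\varphi-\eta^{3/2}\varpi\sin\varphi\cos\varphi
\]
satisfies $\dot{\mathcal L}\le-c\,\sd^2$ in the energy sense. In particular, it agrees almost everywhere with a non-increasing function.

Let $\ell(y)$ be the distance from $y$ to $\{\beta^2,-\beta^2\}$. Since $1-|\cos\varphi|\le\sin^2\varphi$, we have $\ell(\mathcal L)\lesssim\sd^2$. Thus $-\dot{\mathcal L}\gtrsim r^2+\ell(\mathcal L)$ almost everywhere on $\{\sd>r\}$. The measure of this set is therefore at most $c\int_{|y|\le c}(r^2+\ell(y))^{-1}dy\lesssim1+\log(1/r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pend}]
Part (c) follows from (H2) and \eqref{Theta}. Once $\Omega\le\Omega_*$ at some time after $t_1$, the energy stays below a fixed constant. So Theorem \ref{th:ode}(a) and Lemma \ref{lem:final} give
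\begin{equation}\label{up}
T(r)\le s+c\,\Theta(1+\Omega(s))+c\,(1+\log(1/r))\qquad\text{for every }s\ge t_1 .
\end{equation}
Take $s=t_1$ and use $\Omega^2(s)\lesssim1+\mathcal E(0)$. This proves (a).

The first claim in (b) is Theorem \ref{th:ode}(b). For $s=\Theta(\Omega_0)$ it gives $\Omega(s)=o(\Omega_0)$, so $\Theta(1+\Omega(s))=o(\Theta(\Omega_0))$ by \eqref{Theta}. Now \eqref{up} yields $T(r)\le(1+o(1))\Theta(\Omega_0)$. Conversely, fix $\eta>0$. For $t\le(1-\eta)\Theta(\Omega_0)$, part (c) gives $\sd(t)\gtrsim\Omega(t)\ge(\sqrt\eta-o(1))\Omega_0$. Hence eventually $T(r)\ge(1-\eta)\Theta(\Omega_0)$.
\end{proof}

In ellipsoids the law becomes explicit.

\begin{theorem}\label{th:ell}
Let $\cav$ be a ball, or an ellipsoid satisfying {\rm(S)}. Put $C_*=\bM_{33}$ and $\Lambda=\Lambda(e_3)$. Under the assumptions of Theorem \ref{th:pend}{\rm(b)}, the following hold, uniformly for $t\ge0$.
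\begin{itemize}
\item[\rm(a)] If $C\ne C_*$, then
\[
T(r)\sim\frac{4C(C-C_*)^2}{7\beta^4\re\Lambda}\;\nu^{-1/2}\,\Omega_0^{7/2},\qquad\frac{\Omega(t)}{\Omega_0}=\Big(1-\frac t{T(r)}\Big)_+^{2/7}+o(1).
\]
\item[\rm(b)] If $C=C_*$, then
\[
T(r)\sim\frac{4C|\Lambda|^2}{5\beta^4\re\Lambda}\;\nu^{1/2}\,\Omega_0^{5/2},\qquad\frac{\Omega(t)}{\Omega_0}=\Big(1-\frac t{T(r)}\Big)_+^{2/5}+o(1).
\]
\end{itemize}
Both cases occur. Thus the exponents $7/4$, $5/2$ and $7/2$ in Theorem \ref{th:pend} are optimal. For a ball of radius $R$,
\[
T(r)\sim\frac{5\,C\,\big(C-\frac{8\pi}{15}R^5\big)^2}{\sqrt2\,\pi(1+6\sqrt3)\,\beta^4R^4}\;\nu^{-1/2}\,\Omega_0^{7/2}.
\]
\end{theorem}
\begin{proof}
By Proposition \ref{prop:ek},
\[
\re G_{33}\sim\sqrt\eps\,\re\Lambda,\qquad C-iG_{33}=C-C_*-i\sqrt\eps\,\Lambda+o(\sqrt\eps).
\]
Inserting this in \eqref{Dp} gives the asymptotics of $\Theta$. Theorem \ref{th:pend}(b) then gives (a) and (b).

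For the ball, $C_*=\frac{8\pi}{15}R^5$ is the moment of inertia of the liquid about a diameter, so $C>C_*$. The components of $u^0_{e_3}$ in the two eigenspaces of $n\times{}$ have equal length. Hence
\[
\re\Lambda=\sqrt2\,\pi R^4\int_{-1}^1|1+2s|^{1/2}(1-s^2)\,ds=\frac{4\sqrt2\,\pi}{35}(1+6\sqrt3)R^4 .
\]

To realize (b), take $\cav=\{x\cdot\mathsf Ex<1\}$ with
\[
\mathsf E=\begin{pmatrix}4&0&3\\0&4&0\\3&0&3\end{pmatrix}.
\]
For $b=e_3$, the linear system in \eqref{poinc} has the unique solution $\xi=(-6,-\frac{48}5i,\frac{26}5)$. So $\frac25|\cav|\xi_3=\frac{52}{25}|\cav|$, whereas the moment of inertia of the liquid about the axis is $\frac14|\cav|$. By continuity and Lemma \ref{lem:poly}(b), some nearby ellipsoid satisfies (S) and has $C_*$ larger than the moment of inertia of the liquid. The mass of the solid can then be chosen so that $C=C_*$.
\end{proof}

\begin{remark}
Suppose that $G_{33}(\eps)$ has a finite limit with positive real part as $\eps\to0$. Then \eqref{Dp} gives $T(r)\sim K\Omega_0^3$, with $K$ independent of $\nu$. We do not prove that such a cavity exists.
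\end{remark}

\section{Relaxation of a Fast Heavy Top with a Liquid-Filled Cavity}
Now let the body move about a fixed point, taken as the origin. Let $\bI=\operatorname{diag}(A,B,C)$ be the inertia tensor of the whole system, with $A,B<C$. Let $\gamma$ be the unit vector along gravity, and let $\ell\ne0$ be the total weight times the position vector of the center of mass. No symmetry is assumed. With $M=\bI\omega+m(v)$, the equations are \cite{GMM,GM21}
\begin{equation}\label{top}
\begin{gathered}
v_t+\dot\omega\times x+v\cdot\nabla v+2\omega\times v=\nu\Delta v-\nabla p,\qquad\dive v=0,\qquad v|_{\partial\cav}=0,\\
\dot M=M\times\omega+\ell\times\gamma,\qquad\dot\gamma=\gamma\times\omega .
\end{gathered}
\end{equation}
Weak solutions are defined as in Section 3, with $M,\gamma\in C^1$ and total energy
\[
\tfrac12\big(\|v\|_2^2-m(v)\cdot\bI^{-1}m(v)\big)+\tfrac12M\cdot\bI^{-1}M-\ell\cdot\gamma .
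\]
The first bracket is equivalent to $\|v\|_2^2$; see \cite[Section 3]{GMZ}.

Put $\Omega=|M|/C$ and $h=(M_1,M_2,0)$. The number $\kappa=M\cdot\gamma/C$ is conserved. The angle $\theta$ between $M$ and the vertical line is given by $\cos\theta=|\kappa|/\Omega$. Finally, put
\[
\tau=\ell\times(e_1+ie_2)\ne0,\qquad\bT(\eps)b=(i+e_3\times{})\big(i\bI+G(\eps)\big)b-iC\,e_3\times b .
\]

\begin{theorem}\label{th:top}
For every cavity, $\bT(\eps)$ is invertible, and the function
\[
D(\sigma)=\frac1{2\sigma}\re\big(\bar b\cdot G(\nu/\sigma)b\big),\qquad b=\bT(\nu/\sigma)^{-1}\tau,
\]
satisfies {\rm(H2)}. There is $\eta_0>0$ with the following property. Take any sequence of weak solutions with
\[
\Omega_0\to\infty,\qquad M_3(0)>0,\qquad\|v(0)\|_2+|h(0)|\le\eta_0\Omega_0 .
\]
Then $\sup_{t\ge0}|\Omega(t)-\bar\Omega(t)|=o(\Omega_0)$, where $\bar\Omega$ solves \eqref{ODE}.

In particular, fix $0<\theta_1<\theta_0<\pi/2$ and let $\theta(0)=\theta_0$. The first time at which $\theta=\theta_1$ is asymptotic to
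\[
C\int_{|\kappa|/\cos\theta_1}^{\Omega_0}\frac{s^3\,ds}{(s^2-\kappa^2)D(s)},
\]
which lies between multiples of $\Omega_0^{5/2}$ and $\Omega_0^{7/2}$.

If $\cav$ is an ellipsoid satisfying {\rm(S)}, and the matrix $\bT_0$ obtained by replacing $G$ with $-i\bM$ is invertible, then $D(\sigma)\sim\frac12\re\Lambda(\bT_0^{-1}\tau)\,\nu^{1/2}\sigma^{-3/2}$.
\end{theorem}

Let $\bS=\bI^{-1}-C^{-1}\mathrm{Id}$. This matrix annihilates $e_3$ and is positive on $e_3^\perp$. Take $H=L^2_\sigma\times e_3^\perp$ and $V=\cV\times e_3^\perp$. For $X=(v,h)$ and $Y=(\psi,h')$ define
\begin{gather*}
\langle X,Y\rangle=(v,\psi)-m(v)\cdot\bI^{-1}\overline{m(\psi)}+h\cdot\bS\bar h',\qquad w(X)=\bS h-\bI^{-1}m(v),\\
\fa(X,Y)=\nu(\nabla v,\nabla\psi),\qquad\fj(X,Y)=2(e_3\times v,\psi)-C\big(e_3\times w(X)\big)\cdot\overline{w(Y)},\\
\langle f,Y\rangle=\tau\cdot\overline{w(Y)},\qquad\langle f_0,Y\rangle=(\ell\times e_3)\cdot\overline{w(Y)},\qquad z=\gamma_1-i\gamma_2,\qquad\zeta=\gamma_3 .
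\end{gather*}
Along a solution, $w:=w(X)=\omega-M/C$ and $P=(\ell\times\gamma)\cdot w$. For real $Y$, \eqref{top} gives
\begin{equation}\label{wtop}
\tfrac d{dt}\langle X,Y\rangle=(M\times w+\ell\times\gamma)\cdot w(Y)-(2\omega\times v+v\cdot\nabla v,\psi)-\fa(X,Y).
\end{equation}
The total energy equals $\frac12|X|^2+\frac12C\Omega^2-\ell\cdot\gamma$, and $\frac d{dt}(\frac12C\Omega^2-\ell\cdot\gamma)=-P$. Consequently,
\begin{equation}\label{ftop}
\tfrac12\tfrac d{dt}|X|^2+\nu\|\nabla v\|_2^2\le P\quad\text{in the energy sense.}
\end{equation}
We shall also use the identity
\begin{equation}\label{id}
\langle X,Y\rangle=(v+\tilde\omega\times x,\psi)+h\cdot\overline{w(Y)},\qquad\tilde\omega:=\bI^{-1}(h-m(v))=w(X)+h/C .
\end{equation}

\subsubsection*{Proof of (H1) and (H3)}
For $j=1,2$, choose a real solenoidal $\psi_j\in C_0^\infty(\cav)$ with $m(\psi_j)=e_j$. Choose $h^j\in e_3^\perp$ with $\bS h^j=\bI^{-1}e_j$. Then $Y_j=(\psi_j,h^j)$ satisfies $w(Y_j)=0$. By \eqref{id},
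\[
L_\sigma(X,Y_j)=i\sigma\,(\bI^{-1}h)_j+O\big((1+\sigma)\|\nabla v\|_2\big).
\]
A similar formula holds for $L_\sigma(Y_j,X)$. This proves (H1). For (H3), take $Y_0=(0,h^0)$ with $\bS h^0=-C^{-1}(\ell_1,\ell_2,0)$.\qed

\subsubsection*{Proof of (H2)}
Write $U_\sigma=(v,h)$ and $w=w(U_\sigma)$. By \eqref{id}, the equation for $U_\sigma$ reads
\[
\sigma(\cK v+i\tilde\omega\times x,\psi)+\nu(\nabla v,\nabla\psi)+\sigma(ih-Ce_3\times w)\cdot\overline{w(Y)}=\tau\cdot\overline{w(Y)} .
\]
The field $\psi$ and the first two components of $w(Y)$ can be chosen independently, while $w_3(Y)=-m_3(\psi)/C$. Therefore
\[
\sigma(ih-Ce_3\times w)=\tau-\tau_3e_3,\qquad\sigma v=u_b,\qquad b:=-i\sigma\tilde\omega-\tau_3e_3/C,
\]
with $\eps=\nu/\sigma$. It follows that $\sigma h=(i\bI+G)b+i\tau_3e_3$, and then that $\bT(\eps)b=\tau$. This argument applies to every $\tau\in\mathbb C^3$, so $\bT(\eps)$ is invertible. It also shows that \eqref{D} is the function $D$ of the theorem.

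These formulas and Lemma \ref{lem:univ} give
\[
|\tau|+\sigma|w|\lesssim|b|+|Gb|\lesssim(\sigma^{3/2}D)^{1/2}.
\]
Since $\tau\neq0$, we get $D\gtrsim\sigma^{-3/2}$. Since $2D=\re(\tau\cdot\bar w)\lesssim\sigma^{-1/4}D^{1/2}$, we get $D\lesssim\sigma^{-1/2}$.\qed

\subsubsection*{Proof of (T4)}
The component $h$ is damped only through the liquid, so we first modify the energy. Suppose that on some interval
\begin{equation}\label{reg}
M_3>0,\qquad\Omega\ge\Omega_1,\qquad|X|\le\eta_1\Omega,
\end{equation}
where $\eta_1$ is small and $\Omega_1$ is large. Then $M_3\ge C\Omega/2$. Put $q=\sum_{j=1}^2\langle X,Y_j\rangle e_j$, so that $\bI q=h+O(\|v\|_2)$. From \eqref{wtop} and \eqref{top},
\[
|\dot q|\lesssim\Omega\|\nabla v\|_2,\qquad\dot h=M_3\,e_3\times\bS h+O\big(\Omega\|v\|_2+|X|^2+1\big),\qquad|\dot\Omega|\le|\ell|/C .
\]
Hence $Q=\Omega^{-1}h\cdot(e_3\times\bS\bI q)$ satisfies $|Q|\lesssim|X|^2/\Omega$ and
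\begin{align*}
\dot Q&\ge\tfrac C2|\bS h|^2-c\big(|X|\,\|\nabla v\|_2+\eta_1|X|^2+\Omega^{-1}|X|+\Omega^{-2}|X|^2\big)\\
&\ge c_1|h|^2-c\big(\|\nabla v\|_2^2+\Omega^{-2}\big).
\end{align*}
For a small fixed $\eta$, the function $\mathcal Z=\frac12|X|^2-\eta Q$ is comparable to $|X|^2$. By \eqref{ftop} and $|P|\lesssim|X|$, it satisfies, in the energy sense,
\begin{equation}\label{Z}
\dot{\mathcal Z}+c_2\|X\|^2\le P+c\,\Omega^{-2},\qquad\dot{\mathcal Z}+c_3\mathcal Z\le c_4 .
\end{equation}
These constants do not change when $\Omega_1$ is increased.

We next show that \eqref{reg} persists. By \eqref{ftop},
\begin{equation}\label{lin}
|X(t)|\le|X(s)|+c\,(t-s)
\end{equation}
for almost all $s$, including $s=0$, and all $t\ge s$. Also, $M_3$ cannot vanish while the other two conditions in \eqref{reg} hold. Let $t_1=c_5\log\Omega_0$. If $\eta_0$ is small and $\Omega_0$ is large, then \eqref{lin} and $|\dot\Omega|\lesssim1$ give \eqref{reg} on $[0,t_1]$. For $c_5$ large, \eqref{Z} then gives $\mathcal Z\le K:=1+c_4/c_3$ on $[t_1-1,t_1]$.

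Let $t_2\le\infty$ be the first time at which $\Omega=\Omega_1$. Suppose that $t<t_2$, that \eqref{reg} holds up to time $t$, and that $\mathcal Z\le K$ on $[t-1,t]$. By \eqref{lin}, $|X|\lesssim1$ on $[t,t+1]$. For $\Omega_1$ large, \eqref{reg} therefore holds up to time $\min(t+1,t_2)$, and \eqref{Z} gives $\mathcal Z\le K$ up to that time. By induction, \eqref{reg} holds and $|X|\lesssim1$ on $[t_1,t_2)$.

After $t_2$ the total energy is bounded by a constant, so both $|X|$ and $\Omega$ are bounded. Thus $|X|\lesssim1$ on $[t_1,\infty)$, and the energy inequality gives $\Omega^2(t)\le\Omega^2(s)+c$ for $t\ge s\ge t_1$.

Finally, consider an interval in $[t_1,\infty)$ where $\Omega$ exceeds a large enough constant. It precedes $t_2$. Put $\sigma^2=\Omega^2-2\ell\cdot\gamma/C$. Then $C\sigma\dot\sigma=-P$ and
\[
|M-C\sigma e_3|+|\omega-\sigma e_3|\lesssim|X|+\sigma^{-1}.
\]
Now (T1) follows from \eqref{wtop}, (T2) from $\dot\gamma=\gamma\times\omega$, and (T3) from \eqref{Z}. Moreover $\kappa=\sigma\zeta+O(1)$, so $|z|^2=1-\zeta^2=1-\kappa^2/\sigma^2+O(\sigma^{-1})$.\qed

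\begin{proof}[Proof of Theorem \ref{th:top}]
The convergence is Theorem \ref{th:ode}(b). The displayed integral is the time at which $\bar\Omega$ reaches $|\kappa|/\cos\theta_1$. In the rescaled variables of Theorem \ref{th:ode}, the speed of $\bar\Omega$ is bounded above and away from zero until slightly past this level. So the two hitting times are asymptotic to each other, and comparable to $\Omega_0^2/D(\Omega_0)$.

For the last claim, polarization turns Proposition \ref{prop:ek} into an expansion of the matrix $G(\eps)$. Hence $b\to\bT_0^{-1}\tau$. Since $\bM$ is Hermitian, $\re(\bar b\cdot Gb)\sim\sqrt\eps\,\re\Lambda(\bT_0^{-1}\tau)$.
\end{proof}

\end{document}
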